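\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rk}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\en}{\longrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Norm equalities for operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46B20.}
\keywords{Daugavet equation; operator norm; rank-one operator}

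\begin{abstract}
Kadets, Mart\'{\i}n and Mer\'{\i} proved that, with explicit
exceptions, a Banach space whose rank-one operators all satisfy
$\|g(T)\|=f(\|T\|)$, or all satisfy $\|\Id+g(T)\|=f(\|g(T)\|)$, has
the Daugavet property. We give a short proof of their theorems, for
real and complex scalars at once. It rests on the fact that the
supremum of $|c|+\|T\|-\|c\,\Id+T\|$ over the rank-one operators is
finite and proportional to $|c|$.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the theorems of V.~Kadets,
M.~Mart\'{\i}n and J.~Mer\'{\i} \cite{KMM} on the properties of Banach
spaces that can be defined by a norm equality for rank-one operators.

The model for such equalities is
\begin{equation*}\label{DE}\tag{DE}
\|\Id+T\|=1+\|T\|,
\end{equation*}
established by I.~Daugavet \cite{Dau} in 1963 for the compact
operators on $C[0,1]$. The spaces in which \eqref{DE} is true for all
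rank-one operators are said to have the \emph{Daugavet property}
\cite{KSSW}. Their theory is the subject of the monograph
\cite{KMRW}.

Two families of variants of \eqref{DE} are examined in \cite{KMM}. In
both, $g$ is an entire function and $T$ runs over the rank-one
operators on a Banach space $X$ of dimension at least two. The first
family is
$$
\|g(T)\|=f(\|T\|),
$$
with $f$ arbitrary. Here $g$ must be affine, and the equality is
either trivial or implies the Daugavet property. The second and harder
one is
\begin{equation}\label{eq:main}
\|\Id+g(T)\|=f(\|g(T)\|),
\end{equation}
where $f$ is continuous and $g$ is non-constant (for complex scalars)
or surjective (for real scalars). The main theorem of \cite{KMM} says
that \eqref{eq:main} implies the Daugavet property whenever
$\re g(0)\neq-1/2$. For $\re g(0)=-1/2$ it implies instead that
$\|\Id+\omega T\|=\|\Id+T\|$ for a fixed $\omega\neq1$ of modulus one,
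which is a strictly weaker condition.

The only earlier proof known to us is the original one, which we quote
from the arXiv version of \cite{KMM}. It reduces \eqref{eq:main} to
the case of an affine $g$ by Picard's theorem, and computes $f$ by an
analysis of cases \cite[Lemma~4.3]{KMM}. The resulting identity is
then normalized according to the sign of $\re g(0)+1/2$, a rotation is
eliminated from it by iterating an inequality and using recurrence on
the circle, the stability of \eqref{DE} under positive multiples is
applied, and a limit is taken \cite[Theorem~4.4]{KMM}.

We work instead with the defect in the triangle inequality,
$$
d_c(T)=|c|+\|T\|-\|c\,\Id+T\|.
$$
If $\|b\,\Id+T\|$ is a function of $\|a\,\Id+T\|$, a comparison of
signs gives $d_a=d_b$. The supremum of $d_c$ is $|c|\,D$, where $D$ is
a finite constant which vanishes exactly when $X$ has the Daugavet
property. Hence $|a|\,D=|b|\,D$, and $D=0$ unless $|a|=|b|$. This is
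Proposition~\ref{prop:key}. It replaces all the steps listed above
after the reduction to affine $g$, and for that reduction Liouville's
theorem is enough. The exceptional line $\re g(0)=-1/2$ is just the
set where $|g(0)|=|1+g(0)|$.

The two families are treated in Sections \ref{sec:first} and
\ref{sec:second}, which are independent of each other. We also observe
that the continuity of $f$ is unnecessary
(Remark~\ref{rem:continuity}). Section~\ref{sec:weaker} checks that
the exceptional case does not give the Daugavet property. No result on
the Daugavet property is used without proof.

Several ingredients are taken from \cite{KMM}: the formula for $g(T)$,
the passage to affine $g$ through the range of $g$, and the use of
multiples of a norm-one projection as test operators. For $b=1+a$, the
identity $d_a=d_b$ is the conclusion of their Lemma~4.3 in another
form. Sections \ref{sec:first} and \ref{sec:weaker} are shortened
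versions of their arguments. Our contribution is the proof of
Proposition~\ref{prop:key}.

Let us finally mention some related work. Other constants measuring
the failure of \eqref{DE} are studied in \cite{CJ,Mar,Rue}. For real
scalars, non-surjective functions $g$ lie outside the theorems of
\cite{KMM}, and also outside this note. In that direction,
J.~Langemets \cite{Lan} has recently shown that each of the two
equalities $\|\Id\pm T^2\|=1+\|T^2\|$ characterizes the Daugavet
property in dimension greater than one.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a Banach space over $\K=\R$ or $\C$ with
$\dim(X)\geq2$, $B_X$ is its closed unit ball, and $\T$ is the set of
scalars of modulus one. We call $\Rk$ the set of rank-one operators
$x^*\otimes x:y\longmapsto x^*(y)\,x$, where $x^*\in X^*$ and
$x\in X$; the zero operator is included. By the Hahn--Banach theorem,
we may fix $x_0\in X$ and $x_0^*\in X^*$ with
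$\|x_0\|=\|x_0^*\|=x_0^*(x_0)=1$.

For $c\in\K$ and $T\in\Rk$ we put
$$
d_c(T)=|c|+\|T\|-\|c\,\Id+T\|,\qquad D=\sup_{T\in\Rk}d_1(T).
$$
The triangle inequality gives $0\leq d_c\leq2|c|$. So $D$ is finite,
and the Daugavet property means that $D=0$. Since
$d_c(cT)=|c|\,d_1(T)$ and $d_0=0$, we have
\begin{equation}\label{eq:sup}
\sup_{T\in\Rk}d_c(T)=|c|\,D\qquad(c\in\K).
\end{equation}
Also, each $d_c$ vanishes on a half-line. Write $c=\theta|c|$ with
$\theta\in\T$ and let $P_c=\theta\,x_0^*\otimes x_0$. Then $\|P_c\|=1$
and $(c\,\Id+tP_c)x_0=\theta(|c|+t)x_0$, whence
\begin{equation}\label{eq:ray}
d_c(tP_c)=0\qquad(t\geq0).
\end{equation}

\begin{prop}\label{prop:key}
Let $a,b\in\K$ and let $f:[|a|,+\infty[\en\R$ be any function such
that
\begin{equation}\label{eq:affine}
\|b\,\Id+T\|=f(\|a\,\Id+T\|)
\end{equation}
for all $T\in\Rk$. Then $d_a=d_b$ on $\Rk$. If $|a|\neq|b|$, then $X$
has the Daugavet property.
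\end{prop}

\begin{proof}
By \eqref{eq:affine}, the difference $d_b(T)-d_a(T)$ depends only on
the number $r=\|a\,\Id+T\|$; namely, it equals
$$
u(r):=|b|-|a|+r-f(r).
$$
Here $r\geq|a|$, because $T$ has a non-trivial kernel. By
\eqref{eq:ray}, the difference is $\geq0$ on the half-line
$\{tP_a:t\geq0\}$ and $\leq0$ on the half-line $\{tP_b:t\geq0\}$.
Along each of them $r$ is continuous, starts at $|a|$ and tends to
infinity, so it takes every value in $[|a|,+\infty[$. Thus $u\geq0$
and $u\leq0$ on this interval, that is, $d_a=d_b$. Taking suprema and
using \eqref{eq:sup}, we get $|a|\,D=|b|\,D$. Hence $D=0$ if
$|a|\neq|b|$.
\end{proof}

It remains to describe the functions of a rank-one operator. The
\emph{trace} of $T=x^*\otimes x$ is $\tr T=x^*(x)$, and
$T^2=(\tr T)\,T$. For either field, we call $g:\K\en\K$ \emph{entire}
if it is the sum of an everywhere convergent power series, and $g(T)$
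is obtained by substituting $T$ in the series. Write
$g(\zeta)=g(0)+\zeta\,h(\zeta)$ with $h$ entire. As
$T^k=(\tr T)^{k-1}\,T$ for $k\geq1$, we have
\begin{equation}\label{eq:calculus}
g(T)=g(0)\,\Id+h(\tr T)\,T\qquad(T\in\Rk).
\end{equation}

\section{Equalities of the form $\|g(T)\|=f(\|T\|)$}\label{sec:first}

The following statement comprises Theorem~3.1 and Corollary~3.2 of
\cite{KMM}. We compare $T$ with an operator of trace zero, as is done
there, but in a way that serves both fields.

\begin{theorem}\label{th:first}
Let $g:\K\en\K$ be entire and let $f:[0,+\infty[\en\R$ be any function
such that $\|g(T)\|=f(\|T\|)$ for all $T\in\Rk$. Then
$g(\zeta)=p+q\,\zeta$ for some $p,q\in\K$. If $p\,q\neq0$, then $X$
has the Daugavet property.
\end{theorem}

\begin{proof}
Put $p=g(0)$, take a unit vector $v\in\ker x_0^*$, and let
$N=x_0^*\otimes v$. For $\zeta\in\K$ and $s>0$, the operator
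$T=\zeta\,x_0^*\otimes x_0+sN$ has trace $\zeta$, while $\|T\|\,N$ has
the same norm and trace zero. The hypothesis and \eqref{eq:calculus}
give
$$
\|p\,\Id+h(\zeta)\,T\|=\bigl\|p\,\Id+h(0)\,\|T\|\,N\bigr\|,
$$
so $\bigl||h(\zeta)|-|h(0)|\bigr|\,\|T\|\leq2|p|$. Letting
$s\to\infty$, we see that $|h|$ is constant. Therefore $h$ is a
constant $q$, by continuity if $\K=\R$ and by the maximum modulus
principle if $\K=\C$. If $p\,q\neq0$, then
$\|(p/q)\,\Id+T\|=f(\|T\|)/|q|$ for all $T\in\Rk$, and
Proposition~\ref{prop:key} applies with $a=0$ and $b=p/q$.
\end{proof}

\section{Equalities of the form $\|\Id+g(T)\|=f(\|g(T)\|)$}
\label{sec:second}

All we need to know about the entire function $g$ is that its range is
dense in $\K$. In the complex case this is true of every non-constant
$g$: if the range missed a disc centred at $w$, then $1/(g-w)$ would
be bounded, contradicting Liouville's theorem.

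\begin{lemma}\label{lem:dense}
Let $g:\K\en\K$ be entire with dense range. For every $T\in\Rk$ there
are $S_n\in\Rk$ such that $g(S_n)\to g(0)\,\Id+T$ in norm.
\end{lemma}

\begin{proof}
Choose $\zeta_n\in\K$ such that the numbers
$\alpha_n=g(\zeta_n)-g(0)=\zeta_n h(\zeta_n)$ are non-zero and tend to
$\tr T$. Write $T=x^*\otimes x$ with $x\neq0$, and take $y^*\in X^*$
with $y^*(x)=1$. The operators
$$
T_n=\bigl(x^*+(\alpha_n-\tr T)\,y^*\bigr)\otimes x
$$
have trace $\alpha_n$ and tend to $T$. Then
$S_n=(\zeta_n/\alpha_n)\,T_n$ has trace $\zeta_n$, and
\eqref{eq:calculus} gives $g(S_n)=g(0)\,\Id+T_n$.
\end{proof}

We can now prove the main theorem. It includes Theorems 4.4 and 4.5 of
\cite{KMM} and their real counterparts, parts (a) and (b) of
\cite[Theorem~4.7]{KMM}.

\begin{theorem}\label{th:main}
Let $X$ be a Banach space over $\K$ with $\dim(X)\geq2$. Let
$g:\K\en\K$ be an entire function, non-constant if $\K=\C$ and
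surjective if $\K=\R$, and let $f:[|g(0)|,+\infty[\en\R$ be
continuous. Assume that
$$
\|\Id+g(T)\|=f(\|g(T)\|)\qquad(T\in\Rk).
$$
\begin{enumerate}
\item[(a)] If $\re g(0)\neq-1/2$, then $X$ has the Daugavet property.
\item[(b)] If $\re g(0)=-1/2$, then $\omega=g(0)/(1+g(0))$ belongs to
$\T\setminus\{1\}$ and
$$
\|\Id+\xi\,T\|=\|\Id+T\|\qquad(T\in\Rk)
$$
for $\xi=\omega$. The same is true for all $n^{\rm th}$ roots of unity
$\xi$ if $\omega$ has finite order $n$, and for all $\xi\in\T$ if
$\omega$ has infinite order. In the real case, $\omega=-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $a=g(0)$ and $b=1+a$. Given $T\in\Rk$, apply the hypothesis to the
operators $S_n$ of Lemma~\ref{lem:dense} and let $n\to\infty$. This
gives \eqref{eq:affine}. Since $|b|^2-|a|^2=1+2\re a$, part (a)
follows from Proposition~\ref{prop:key}.

In case (b) we have $|a|=|b|\neq0$ and $a\neq b$, so
$\omega=a/b\in\T\setminus\{1\}$. The same proposition gives
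$d_b(aT)=d_a(aT)$, which says that $\|\Id+\omega T\|=\|\Id+T\|$. By
iteration and continuity, $\omega$ may be replaced by any $\xi$ in the
closure of $\{\omega^k:k\in\N\}$. This closure consists of the
$n^{\rm th}$ roots of unity if $\omega$ has order $n$, and is $\T$ if
the order is infinite.
\end{proof}

The next remark goes slightly beyond the statement in \cite{KMM}, and
is not used elsewhere.

\begin{remark}\label{rem:continuity}
{\slshape Theorem~\ref{th:main} remains true for an arbitrary function
$f$.\ } Continuity served only to obtain $d_a=d_b$, so let us prove
this without it. The function $g$ omits at most one value, by
hypothesis if $\K=\R$ and by Picard's little theorem if $\K=\C$. If
$\tr T=g(\zeta)-a\neq0$, then $g(\zeta T/\tr T)=a\,\Id+T$ by
\eqref{eq:calculus}. So \eqref{eq:affine} holds for all $T\in\Rk$
whose trace lies outside a certain finite set. These operators are
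dense in $\Rk$, by the perturbation used in Lemma~\ref{lem:dense}, and
they include all but finitely many points of the two half-lines in the
proof of Proposition~\ref{prop:key}. That proof now gives $u(r)=0$ for
all but finitely many $r\geq|a|$. Thus the continuous function
$d_b-d_a$ takes finitely many values on a dense subset of $\Rk$, and
hence on $\Rk$. As $\Rk$ is connected and $d_b(0)=d_a(0)$, we conclude
that $d_a=d_b$.
\end{remark}

\section{The weaker properties}\label{sec:weaker}

To complete the picture, we verify that the restriction on $g(0)$ in
Theorem~\ref{th:main}(a) is needed. If $\re g(0)=-1/2$, then
\eqref{eq:calculus} shows that the conclusion of
Theorem~\ref{th:main}(b) implies $\|\Id+g(T)\|=\|g(T)\|$ on $\Rk$. So
it suffices to have the following example. The space and the
perturbation by bump functions come from \cite[Example~4.6]{KMM}. We
use weak convergence in place of the estimates for measures made
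there.

\begin{example}
{\slshape Over either field, $X=C[0,1]\oplus_2C[0,1]$ fails the
Daugavet property, although $\|\Id+\omega T\|=\|\Id+T\|$ for all
$T\in\Rk$ and $\omega\in\T$.}
\end{example}

\begin{proof}
The rank-one operator $S(y_1,y_2)=(0,y_1(0)\,\mathbf{1})$ has norm
one, and
$$
\|y+Sy\|^2\leq\|y_1\|^2+\bigl(\|y_1\|+\|y_2\|\bigr)^2\leq3
\qquad(y\in B_X).
$$
So $S$ fails \eqref{DE}.

Now fix $T\in\Rk$, $\omega\in\T$ and $y\in B_X$, and put $z=y+Ty$. For
$i=1,2$, let $t_i$ be a point where $|z_i|$ attains its maximum.
Choose points $t_{i,n}\to t_i$ and continuous functions
$\phi_{i,n}:[0,1]\en[0,1]$ with $\phi_{i,n}(t_{i,n})=1$, whose supports
are pairwise disjoint for each fixed $i$. Define $y^{(n)}\in X$ by
$$
y^{(n)}_i=(1-\phi_{i,n}+\omega\,\phi_{i,n})\,y_i\qquad(i=1,2).
$$
Then $|y^{(n)}_i|\leq|y_i|$, so $y^{(n)}\in B_X$, and
$y_i^{(n)}\to y_i$ pointwise. By dominated convergence,
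$y^{(n)}\to y$ weakly, and hence $Ty^{(n)}\to Ty$ in norm. It follows
that
$$
\bigl(y^{(n)}+\omega Ty^{(n)}\bigr)_i(t_{i,n})
=\omega\,\bigl(y+Ty^{(n)}\bigr)_i(t_{i,n})\en\omega\,z_i(t_i)
\qquad(i=1,2),
$$
and so $\|\Id+\omega T\|\geq\|z\|$. Taking the supremum over $y$ gives
$\|\Id+\omega T\|\geq\|\Id+T\|$. The same inequality, applied to
$\overline{\omega}$ and $\omega T$, gives the reverse one.
\end{proof}

\end{document}
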